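\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vphi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema*}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Tolsa's theorem that every finite $n$-rectifiable measure $\mu$ in $\R^d$ satisfies
$$\int_0^\infty \beta_{\mu,p}(x,r)^2\,\frac{dr}r<\infty \quad\mbox{ for $\mu$-a.e.\ $x\in\R^d$}$$
whenever $1\leq p\leq 2$. Once the problem is reduced to a Lipschitz graph, the case $p=2$ requires only Plancherel's theorem, the choice of a nearest point, and Fubini's theorem. No $\alpha$ coefficients, dyadic cubes or stopping times appear. We also give a short proof of the companion theorem for the $\alpha$ coefficients.
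\end{abstract}

\title[Jones' square function of a rectifiable measure]{A short proof that rectifiable measures have finite Jones' square function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix integers $0<n<d$, and write $\HH^n$ for $n$-dimensional Hausdorff measure. A subset of $\R^d$ is $n$-rectifiable if countably many Lipschitz images of $\R^n$ cover $\HH^n$-almost all of it. A Borel measure $\mu$ is $n$-rectifiable if it is concentrated on such a set and $\mu\ll\HH^n$.

Since the works of Jones \cite{Jones} and of David and Semmes \cite{DS1}, rectifiability has been studied through coefficients that measure, in each ball, how far $\mu$ is from lying on a plane. For $1\leq p<\infty$ and a closed ball $B(x,r)$, these are
$$\beta_{\mu,p}(x,r) = \inf_L \left(\frac1{r^n} \int_{B(x,r)} \left(\frac{\dist(y,L)}{r}\right)^p d\mu(y)\right)^{1/p},$$
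where $L$ runs over the affine $n$-planes. David and Semmes used them to characterize uniform rectifiability among AD-regular measures, and Pajot \cite{Pajot} proved the next theorem for AD-regular measures. The general case is the main result of Tolsa's paper \cite{Tolsa}.

\begin{theorem}[Tolsa]\label{teobeta}
If $\mu$ is a finite $n$-rectifiable Borel measure in $\R^d$ and $1\leq p\leq2$, then
\begin{equation}\label{eqjones}
\int_0^\infty \beta_{\mu,p}(x,r)^2\,\frac{dr}r<\infty
\end{equation}
for $\mu$-a.e.\ $x\in\R^d$.
\end{theorem}

The statement is false for $p>2$ \cite{Tolsa-p}. For $p=2$ it is one half of a characterization of rectifiability. The other half, which we do not use, is due to Azzam and Tolsa \cite{AT}.

\begin{theorema*}
A finite Borel measure $\mu$ in $\R^d$ is $n$-rectifiable provided that, for $\mu$-a.e.\ $x$, \eqref{eqjones} holds with $p=2$ and $0<\limsup_{r\to0}r^{-n}\mu(B(x,r))<\infty$.
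\end{theorema*}

The second result of \cite{Tolsa} concerns the coefficients introduced in \cite{Tolsa-plms},
$$\alpha_\mu(x,r)=\frac1{r^{n+1}}\,\inf_{a\geq0,\,L}\ \sup_f\left|\int f\,d\mu-a\int_L f\,d\HH^n\right|.$$
Here $L$ runs over the $n$-planes that meet $B(x,r)$, and $f$ over the $1$-Lipschitz functions supported in $B(x,3r)$.

\begin{theorem}[Tolsa]\label{teoalpha}
If $\mu$ is a finite $n$-rectifiable Borel measure in $\R^d$, then
$$\int_0^\infty \alpha_{\mu}(x,r)^2\,\frac{dr}r<\infty \quad\mbox{ for $\mu$-a.e.\ $x\in\R^d$.}$$
\end{theorem}

In \cite{Tolsa}, Theorem \ref{teoalpha} comes first. It is deduced from the estimates of \cite{Tolsa-plms} for AD-regular measures, with the help of a Calder\'on-Zygmund decomposition and a Whitney decomposition. Theorem \ref{teobeta} is then derived by a stopping time argument, which uses the existence of densities and compares the best planes at successive scales. D\k{a}browski \cite{Dab} proved a stronger theorem, for coefficients built on the Wasserstein distance $W_2$. His proof also relies on the AD-regular theory, Whitney cubes and stopping times. The recent proof of a parabolic analogue of Theorem \ref{teobeta} by Bortz, Gurung, Hidalgo-Palencia and Hyde \cite{BGHH} follows the scheme of \cite{Tolsa}. A parabolic analogue has also been announced by Koirala \cite{Koi}, who indicates that it follows from a Dorronsoro estimate after localization. That announcement does not give the argument, and we have not examined the accompanying Lean formalization.

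The purpose of this paper is to prove Theorem \ref{teobeta} directly. The idea is the following. On a Lipschitz graph, choose the approximating planes by interpolating the graph, with no regard to $\mu$. Integrate the square function over a subset $E$ of the graph. By Fubini, the result is at most the $\mu$-integral of a function of $y\in\R^d$, which we think of as a potential. At almost every point of the graph this potential is finite, by Plancherel. Since $\mu$ is arbitrary, we need it to be bounded on all of $\R^d$. The key observation is that it obeys a maximum principle: if we take for $E$ a closed set on which a slightly larger potential is bounded, then passing from $y$ to the nearest point of $E$ gives a bound everywhere. In this way the mass on the graph and the mass off the graph are handled at once, and for $p=2$ the density of $\mu$ plays no role.

Besides the theorems of Plancherel and Fubini, we use two textbook facts, both of which are also needed in \cite{Tolsa}.
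\begin{itemize}
\item[(a)] Up to an $\HH^n$-null set, an $n$-rectifiable set is covered by countably many $n$-dimensional $C^1$ submanifolds, and hence by countably many rotated graphs of Lipschitz maps $\R^n\to\R^{d-n}$ \cite[Theorem 15.21]{Mattila}.
\item[(b)] If $\nu$ is a finite Borel measure in $\R^n$, then
$$M\nu(u):=\sup_{r>0}\frac{\nu(B_n(u,r))}{r^n}<\infty$$
for Lebesgue-a.e.\ $u\in\R^n$ \cite[Chapter 2]{Mattila}.
\end{itemize}

Several ingredients are borrowed. Lemma \ref{lemdor} is a form of the $L^2$ case of Dorronsoro's estimate \cite{Dor}. It is well known that this case follows from Plancherel (see \cite{Azzam}, for instance), and we include the proof. The reduction to graphs and the reduction to $p=2$ are as in \cite{Tolsa}. So is the Fubini computation for the squared distance to a set, which is a relative of the Marcinkiewicz integral \cite[Chapter I]{Stein}. Passing to a nearest point is the classical way to prove the weak maximum principle for Riesz potentials \cite[Chapter I]{Landkof}. What appears to be new is its application to Dorronsoro's square function, in Lemma \ref{lemkey}.

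Section \ref{secbeta} contains the whole proof of Theorem \ref{teobeta}. In Section \ref{secalpha} we prove Theorem \ref{teoalpha} as well, although it is no longer needed for Theorem \ref{teobeta}. The approximating measure used there is a continuous version of the one in \cite{Tolsa}. Its $L^2$ bound is the usual one for the balayage of a Carleson measure, and the use of a divergence equation is a standard device in optimal transport.

All balls are closed. We write $B_n(u,r)$ for balls in $\R^n$, $|\cdot|$ for Lebesgue measure on sets, $\omega_n=|B_n(0,1)|$, and $\|\mu\|=\mu(\R^d)$. The projection of $\R^d$ onto the first $n$ coordinates is $\Pi$. By $X\lesssim Y$ we mean $X\leq CY$, with $C$ depending only on $n$ and on the Lipschitz constant of the graph under consideration.

\section{The proof of Theorem \ref{teobeta}}\label{secbeta}

\subsection{The Main Lemma}

By (a) and the absolute continuity of $\mu$, Theorem \ref{teobeta} is a consequence of the next lemma, in which $\mu$ need not be rectifiable.

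\begin{lemma}[Main Lemma]\label{mainlemma}
Let $\Gamma$ be the graph of a Lipschitz map $A:\R^n\to\R^{d-n}$ and let $1\leq p\leq 2$. For every finite Borel measure $\mu$ in $\R^d$, \eqref{eqjones} holds at $\HH^n$-a.e.\ $x\in\Gamma$.
\end{lemma}

Multiplying $A$ by cut-off functions, we cover $\Gamma$ by countably many graphs of compactly supported Lipschitz maps. So we assume that $A$ has compact support, and thus belongs to the Sobolev space $W^{1,2}$. Put $F(u)=(u,A(u))$. This map is Lipschitz, so it suffices to prove \eqref{eqjones} at $x=F(u)$ for Lebesgue-a.e.\ $u\in\R^n$.

\subsection{The approximating planes}

Given $G:\R^n\to\R^k$, $u\in\R^n$ and $r>0$, let $G_{u,r}$ be the affine map that agrees with $G$ at $u,u+re_1,\ldots,u+re_n$. That is,
$$G_{u,r}(u+rh)=G(u)+\sum_{j=1}^n h_j\,\bigl(G(u+re_j)-G(u)\bigr),\qquad h\in\R^n.$$
Note that $F_{u,r}(v)=(v,A_{u,r}(v))$. Hence $L_{u,r}:=F_{u,r}(\R^n)$ is an $n$-plane through $F(u)$, and $|F-F_{u,r}|=|A-A_{u,r}|$.

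\begin{lemma}\label{lemdor}
For every Borel map $G\in W^{1,2}(\R^n;\R^k)$,
$$\int_0^\infty\!\!\iint_{|u-v|<3r}|G(v)-G_{u,r}(v)|^2\,du\,dv\,\frac{dr}{r^{n+3}}\lesssim\|\nabla G\|_2^2.$$
\end{lemma}

\begin{proof}
Substitute $v=u+rh$, with $|h|<3$. The Fourier transform of the function $u\mapsto G(u+rh)-G_{u,r}(u+rh)$ is $m_h(r\xi)\,\widehat G(\xi)$, where
$$m_h(\xi)=e^{ih\cdot\xi}-1-\sum_{j=1}^n h_j\,(e^{i\xi_j}-1).$$
The function $m_h$ and its second derivatives are bounded uniformly for $|h|<3$, and both $m_h$ and $\nabla m_h$ vanish at $0$. Thus $|m_h(\xi)|\lesssim\min(|\xi|^2,1)$. By Plancherel, the integral in the lemma is at most a constant times
\[
\int|\widehat G(\xi)|^2\int_0^\infty\min(r^4|\xi|^4,1)\,\frac{dr}{r^3}\,d\xi=\int|\xi|^2\,|\widehat G(\xi)|^2\,d\xi\lesssim\|\nabla G\|_2^2.\qedhere
\]
\end{proof}

\subsection{A key estimate}

For $v\in\R^n$ and $N\geq1$, set
$$D(v)=\int_0^\infty\!\!\int_{|u-v|<3r}|F(v)-F_{u,r}(v)|^2\,du\,\frac{dr}{r^{n+3}},\qquad K_N=\{v:D(v)\leq N\}.$$
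Lemma \ref{lemdor} applied to $A$ says that $D$ is integrable, so the sets $K_1,K_2,\ldots$ cover almost all of $\R^n$. By Fatou's lemma $D$ is lower semicontinuous. Therefore $K_N$ is closed, and so is $F(K_N)=\Gamma\cap\Pi^{-1}(K_N)$.

\begin{lemma}\label{lemkey}
For every $y\in\R^d$,
$$\int_{K_N}\int_{|y-F(u)|}^\infty\dist(y,L_{u,r})^2\,\frac{dr}{r^{n+3}}\,du\leq 2^n\omega_n+2N.$$
\end{lemma}

\begin{proof}
We may assume that $K_N\neq\varnothing$. Choose $v\in K_N$ so that $\delta:=|y-F(v)|$ is minimal. If $u\in K_N$ and $r\geq|y-F(u)|$, then
$$\delta\leq r\qquad\mbox{and}\qquad |u-v|\leq|F(u)-F(v)|\leq r+\delta\leq 2r.$$
Also, since $F_{u,r}(v)\in L_{u,r}$,
$$\dist(y,L_{u,r})^2\leq 2\delta^2+2\,|F(v)-F_{u,r}(v)|^2.$$
So the integral in the lemma is at most
$$2\delta^2\int_\delta^\infty\omega_n\,(2r)^n\,\frac{dr}{r^{n+3}}+2D(v)\leq 2^n\omega_n+2N,$$
where the first term is absent if $\delta=0$.
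\end{proof}

\subsection{Proof of Main Lemma \ref{mainlemma}}

Use $L_{u,r}$ as a competitor in the definition of $\beta_{\mu,2}(F(u),r)$. By Fubini and Lemma \ref{lemkey},
\begin{align*}
\int_{K_N}\int_0^\infty&\beta_{\mu,2}(F(u),r)^2\,\frac{dr}r\,du\\
&\leq\int_{\R^d}\int_{K_N}\int_{|y-F(u)|}^\infty\dist(y,L_{u,r})^2\,\frac{dr}{r^{n+3}}\,du\,d\mu(y)\\
&\leq(2^n\omega_n+2N)\,\|\mu\|.
\end{align*}
As the sets $K_N$ cover almost all of $\R^n$, this proves the case $p=2$.

For $1\leq p<2$, let $\nu$ be the image of $\mu$ under $\Pi$. Then
\begin{equation}\label{eqgrowth}
\mu(B(F(u),r))\leq\nu(B_n(u,r))\leq M\nu(u)\,r^n,
\end{equation}
and so H\"older's inequality gives
$$\beta_{\mu,p}(F(u),r)\leq M\nu(u)^{\frac1p-\frac12}\,\beta_{\mu,2}(F(u),r).$$
By (b), $M\nu(u)<\infty$ for a.e.\ $u$. This proves the Main Lemma, and with it Theorem \ref{teobeta}. \qed

\section{The proof of Theorem \ref{teoalpha}}\label{secalpha}

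\subsection{Preliminaries}

We keep $A$, $F$, $L_{u,r}$ and $\nu$ as above, and $\mu$ is still an arbitrary finite Borel measure. As before, it suffices to show that the square function is finite at $F(u)$ for a.e.\ $u\in\R^n$. Choosing $a=0$ in the definition of $\alpha_\mu$, we get
\begin{equation}\label{eqtriv}
\alpha_\mu(x,r)\leq 3\,r^{-n}\mu(B(x,3r)),
\end{equation}
so the scales $r>1$ make a finite contribution. Fix $N\geq1$ and let
$$Z=\{u\in B_n(0,N):M\nu(u)\leq N\}.$$
This set is compact, and we may assume that it is not empty. In view of (b), we only have to prove that
\begin{equation}\label{eqgoal}
\int_Z\int_0^1\alpha_\mu(F(u),r)^2\,\frac{dr}r\,du<\infty.
\end{equation}

We call $f$ a test function for $(u,r)$ if it is $1$-Lipschitz and supported in $B(F(u),3r)$. In that case $\vphi:=f\circ F$ is supported in $B_n(u,3r)$, and it satisfies $|\nabla\vphi|\lesssim1$ and $\|\vphi\|_1\lesssim r^{n+1}$.

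\subsection{The approximating measure}

Let $\Omega=\R^d\setminus F(Z)$. For $y\in\Omega$, put
$$\delta_y=\dist(y,F(Z)),\qquad \Delta_y=B_n(\Pi y,\delta_y),\qquad k_y=\frac{\chi_{\Delta_y}}{|\Delta_y|}.$$
There is some $v\in Z$ with $|y-F(v)|=\delta_y$, and this $v$ belongs to $\Delta_y$. It follows that
\begin{equation}\label{eqnear}
|y-F(w)|\lesssim\delta_y\quad\mbox{for all $w\in\Delta_y$,}
\end{equation}
and that
\begin{equation}\label{eqcarl}
\nu(2\Delta_y)\leq\nu(B_n(v,3\delta_y))\lesssim N\,|\Delta_y|.
\end{equation}

The image of $\mu|_{F(Z)}$ under $\Pi$ is at most $\nu|_Z$, which gives mass at most $N(2r)^n$ to every ball of radius $r$. So this image has a density $g_0\in L^1\cap L^\infty$. We spread the remaining mass of $\mu$ over the balls $\Delta_y$, by setting
$$g=g_0+g_1,\qquad g_1=\int_\Omega k_y\,d\mu(y).$$

\begin{lemma}\label{leml2}
The function $g$ belongs to $L^2(\R^n)$.
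\end{lemma}

\begin{proof}
If $\delta_z\leq\delta_y$ and $\Delta_z$ meets $\Delta_y$, then $\Pi z\in2\Delta_y$. By symmetry and \eqref{eqcarl},
\[
\|g_1\|_2^2=\int_\Omega\int_\Omega\frac{|\Delta_y\cap\Delta_z|}{|\Delta_y|\,|\Delta_z|}\,d\mu(z)\,d\mu(y)\leq2\int_\Omega\frac{\nu(2\Delta_y)}{|\Delta_y|}\,d\mu(y)\lesssim N\|\mu\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemcomp}
There is a function $\rho\geq0$ with $\int_0^\infty\!\int_{\R^n}\rho(u,r)\,du\,\frac{dr}r\lesssim\|\mu\|$ which has the following property. For all $u\in Z$ and $r>0$ there is $b\in\R$ such that every test function $f$ for $(u,r)$ satisfies
$$\left|\int f\,d\mu-\int\vphi\,(g-b)\,dw\right|\lesssim r^{n+1}\rho(u,r).$$
\end{lemma}

\begin{proof}
Let $\rho=\int_\Omega\rho_y\,d\mu(y)$, where
$$\rho_y(u,r)=\begin{cases}
\delta_y\,r^{-n-1}&\mbox{if $\delta_y\leq3r$ and $|u-\Pi y|\leq6r$,}\\
\delta_y^{-n}&\mbox{if $\delta_y>3r$ and $\dist(u,\partial\Delta_y)\leq3r$,}\\
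0&\mbox{otherwise.}
\end{cases}$$
In the second case $u$ lies in an annulus of measure $\lesssim\delta_y^{n-1}r$. Thus
$$\int_0^\infty\!\!\int\rho_y(u,r)\,du\,\frac{dr}r\lesssim\int_{\delta_y/3}^\infty\frac{\delta_y}{r^2}\,dr+\int_0^{\delta_y/3}\frac{dr}{\delta_y}\lesssim1,$$
which gives the integral bound for $\rho$.

Now fix $u\in Z$ and $r>0$. Let $b_y=k_y(u)$ if $\delta_y>3r$, and $b_y=0$ otherwise. Then $0\leq b_y\lesssim r^{-n}$, so $b:=\int_\Omega b_y\,d\mu(y)$ is finite. Since $\int_{F(Z)}f\,d\mu=\int\vphi\,g_0\,dw$, we have
$$\int f\,d\mu-\int\vphi\,(g-b)\,dw=\int_\Omega T_y\,d\mu(y),\qquad T_y:=f(y)-\int\vphi\,(k_y-b_y)\,dw.$$
It remains to check that $|T_y|\lesssim r^{n+1}\rho_y(u,r)$.

Suppose that $\delta_y\leq3r$. Then $T_y=\int\bigl(f(y)-f(F(w))\bigr)k_y(w)\,dw$, and \eqref{eqnear} gives $|T_y|\lesssim\delta_y$. If moreover $|u-\Pi y|>6r$, then $f(y)=0$ and $\vphi\,k_y=0$, so $T_y=0$.

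Suppose that $\delta_y>3r$. Then $f(y)=0$, because $u\in Z$. Hence $|T_y|\leq\|\vphi\|_1/|\Delta_y|\lesssim r^{n+1}\delta_y^{-n}$. If moreover $\dist(u,\partial\Delta_y)>3r$, then $k_y=b_y$ on $B_n(u,3r)$, so $T_y=0$.
\end{proof}

\subsection{Proof of \eqref{eqgoal}}

By Lemma \ref{leml2}, there is a compactly supported $\widetilde g\in L^2(\R^n)$, with integral zero, that equals $g$ on $B_n(0,N+3)$. Its Fourier transform is $O(|\xi|)$ near the origin. So the formula
$$\widehat V(\xi)=-i\,\frac{\xi}{|\xi|^{2}}\,\widehat{\widetilde g}(\xi)$$
defines a vector field $V\in W^{1,2}(\R^n;\R^n)$ with $\dv V=\widetilde g$. We fix a Borel representative of $V$. For $G=A$ or $G=V$, let
$$\eta_G(u,r)=\frac1{r^{n+1}}\int_{B_n(u,3r)}|G-G_{u,r}|\,dw.$$
By Cauchy-Schwarz and Lemma \ref{lemdor},
\begin{equation}\label{eqeta}
\int_0^\infty\!\!\int\bigl(\eta_A(u,r)^2+\eta_V(u,r)^2\bigr)\,du\,\frac{dr}r<\infty.
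\end{equation}

Fix $u\in Z$ and $0<r\leq1$. From now on we omit the argument $(u,r)$ in $\rho$, $\eta_A$ and $\eta_V$. The divergence of the affine map $V_{u,r}$ is a constant $c$. For any test function $f$, integration by parts gives
$$\left|\int\vphi\,(g-c)\,dw\right|=\left|\int\nabla\vphi\cdot(V-V_{u,r})\,dw\right|\lesssim r^{n+1}\eta_V.$$
Together with Lemma \ref{lemcomp}, this shows that the number $a=c-b$ satisfies
\begin{equation}\label{eqa}
\left|\int f\,d\mu-a\int f\circ F\,dw\right|\lesssim r^{n+1}(\rho+\eta_V)
\end{equation}
for all test functions $f$.

Consider the test function $f_0(y)=\max(3r-|y-F(u)|,0)$. Since $F$ is Lipschitz, $\int f_0\circ F\,dw\gtrsim r^{n+1}$. So the number
$$a_0=\frac{\int f_0\,d\mu}{\int f_0\circ F\,dw}$$
satisfies $0\leq a_0\lesssim N$ by \eqref{eqgrowth}, and $|a-a_0|\lesssim\rho+\eta_V$ by \eqref{eqa}. Consequently, \eqref{eqa} also holds with $a_0$ in place of $a$.

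Finally, $f\circ F$ and $f\circ F_{u,r}$ are both supported in $B_n(u,3r)$, so
$$\left|\int f\circ F\,dw-\int f\circ F_{u,r}\,dw\right|\leq r^{n+1}\eta_A.$$
The image of Lebesgue measure under $F_{u,r}$ is a positive multiple of $\HH^n|_{L_{u,r}}$, and $L_{u,r}$ contains $F(u)$. We conclude that
$$\alpha_\mu(F(u),r)\lesssim\rho+\eta_V+N\eta_A.$$
By \eqref{eqgrowth} and \eqref{eqtriv} we also have $\alpha_\mu(F(u),r)\lesssim N$. Distinguishing whether or not $\rho\leq\eta_V+N\eta_A$, we obtain
$$\alpha_\mu(F(u),r)^2\lesssim N\rho+\eta_V^2+N^2\eta_A^2.$$
The right hand side is integrable with respect to $du\,dr/r$, by Lemma \ref{lemcomp} and \eqref{eqeta}. This proves \eqref{eqgoal}, and hence Theorem \ref{teoalpha}. \qed

\end{document}
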